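# Pathwise well-posedness of nonlinear wave equations with multiplicative noise: all Hurst parameters, and space-time white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapouto, Li and Oh proved pathwise local well-posedness in $H^s\times H^{s-1}$ for the nonlinear wave equation on $\mathbb T^d$ with multiplicative noise of Hurst parameter $\beta\ge\frac12$ and spatial regularity $\sigma>|s-\frac12|-\frac12$. We prove it for every $\beta\in(0,1)$ under the condition $\sigma>|s-\frac12|-\beta$. Up to the endpoint, this condition is necessary for the first Picard iterate to be a bounded operator. For white-in-time noise we then go beyond this barrier, by a triangular factorization in frequency. This gives a pathwise theory for space-time white noise on $\mathbb T$, and for power-law spectra in the whole range where the Itô iterates are square integrable.

## 1. Introduction

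Let $k\ge2$ be an integer. On $[0,1]\times\mathbb T^d$ we study
$$\partial_t^2u+(1-\Delta)u\pm u^k=u\,\partial_tW,\qquad (u,\partial_tu)|_{t=0}=f\in\mathcal H^s:=H^s\times H^{s-1}.\tag{1.1}$$
The noise is $W=\sum_{\ell\in\mathbb Z^d}\phi_\ell B_\ell(t)e_\ell$, where $e_\ell=e^{i\ell\cdot x}$ and $\phi_{-\ell}=\overline{\phi_\ell}$. The $B_\ell$ are standard complex fractional Brownian motions with Hurst parameter $\beta$, independent except that $B_{-\ell}=\overline{B_\ell}$.

Put $s_c=\frac12-\frac1k$ if $d=1$, and $s_c=\max(\frac d2-\frac2{k-1},\frac{d+1}4-\frac1{k-1},0)$ if $d\ge2$. Call $s$ *admissible* if $s\ge s_c$, with strict inequality when $(d,k)\in\{(2,2),(2,3),(3,2)\}$. This is the range of the deterministic local theory.

### Previous results

The Itô theory ($\beta=\frac12$) goes back to Walsh [W] and Dalang [D]. See [BJQ] for one-dimensional noise rougher than white in space. Pathwise results in Young regimes were obtained in [QT, CDST].

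The best pathwise result I know for (1.1) is due to Chapouto, Li and Oh [CLO, Theorems 1.4 and 1.5]. They prove local well-posedness for admissible $s$ when
$$\tfrac12\le\beta<1,\qquad\sum_\ell\langle\ell\rangle^{2\sigma}|\phi_\ell|^2<\infty,\qquad\sigma>\max(-s,s-1)=|s-\tfrac12|-\tfrac12 .$$
This forces $\sigma>-\frac12$. They leave space-time white noise on $\mathbb T$, and the case $\beta<\frac12$, to future work [CLO, Remarks 1.10 and 1.11].

More is known for the *linear* equation on $\mathbb R^d$, $d\le3$, with $\beta>\frac12$, constant data and nonnegative covariance. Chen [C] showed that the optimal condition on the spectral measure for a Stratonovich solution in $L^2(\Omega)$ is $\int\langle\xi\rangle^{-2\beta}\mu(d\xi)<\infty$. The monograph [S] studies moments of that linear model, using also Gaussian operator paths and Young integration. Chen's threshold corresponds to the case $s=\frac12$ of (1.4) below.

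### Notion of solution

Write $\omega=\langle\nabla\rangle$, let $Sf$ be the free wave with data $f$, and set
$$GF(t)=\int_0^t\omega^{-1}\sin((t-t')\omega)F(t')\,dt'.$$
Let $\mathcal C^s_T$ be the space of $u$ with $(u,\partial_tu)\in C([0,T];\mathcal H^s)$. The letters $N,M,A$ denote dyadic integers. $P_N$ is the Fourier projection onto the *shell* $N\le\langle n\rangle<2N$.

A *driver* is a real Fourier series $W=\sum W_\ell(t)e_\ell$ with $W_\ell\in C[0,1]$ and $W_\ell(0)=0$. If the Fourier coefficients $u_m$ of $u$ lie in $H^1(0,1)$, define
$$K_{NM}u(t)=\int_0^{t\wedge1}\frac{\sin((t-t')\omega)}{\omega}P_N\big[P_Mu(t')\,dW(t')\big]\quad(t\ge0),\tag{1.2}$$
and $K_{NM}u(t)=0$ for $t<0$. This is a finite sum of Riemann–Stieltjes integrals. We say that $u$ *solves* (1.1) on $[0,T]$ if
$$u=Sf\mp G(u^k)+\Psi(u),\qquad P_N\Psi(u):=\lim_{A\to\infty}\sum_{M\le A}K_{NM}u,\tag{1.3}$$
where each limit exists uniformly on $[0,T]$. No probability enters this definition. For smooth $W$ it is the usual Duhamel formula.

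### New results

The spaces $Z^s_T$ and $X_I$ are defined in Sections 2 and 3.

**Theorem 1.** *Let $d\ge1$, $k\ge2$, $0<\beta<1$, and let $s$ be admissible. Suppose that $\sum\langle\ell\rangle^{2\sigma}|\phi_\ell|^2<\infty$ with*
$$\sigma>|s-\tfrac12|-\beta.\tag{1.4}$$
*Then there are $\varepsilon>0$ and a normed linear space $\mathcal W$ of drivers with the following properties.*

1. *Almost surely $W\in\mathcal W$, and the space-time mollifications of $W$ defined in Section 3.1 converge to $W$ in $\mathcal W$.*
2. *For every $(f,W)\in\mathcal H^s\times\mathcal W$ there are $T>0$ and a solution $u\in\mathcal C^s_T$, unique in $X_{[0,T]}\cap Z_T^{s-\varepsilon}$. The map $(f,W)\mapsto u\in\mathcal C^s_T$ is locally Lipschitz.*

At $\beta=\frac12$ this is the range of [CLO], but no second-order rough path is needed. For $\beta>\frac12$ it allows noise rougher by $\beta-\frac12$ derivatives. For $\beta<\frac12$ it still covers every admissible $s$, including the critical values.

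**Proposition 2.** *Fix $t\in(0,1]$. Consider the first Picard iterate $f\mapsto(\Psi(Sf),\partial_t\Psi(Sf))(t)$ on trigonometric polynomials. If $\sigma<|s-\frac12|-\beta$, it is almost surely unbounded on $\mathcal H^s$ for some $\phi$ with $\sum\langle\ell\rangle^{2\sigma}|\phi_\ell|^2<\infty$. For space-time white noise on $\mathbb T$, it is almost surely unbounded on $\mathcal H^s$ for every $s$.*

The next theorem passes this obstruction.

**Theorem 3.** *Let $\beta=\frac12$, $(d-2)k\le d$, and*
$$|\phi_\ell|\lesssim\langle\ell\rangle^{a-d/2},\qquad\tfrac12\le a<\min(1,\tfrac12+\tfrac d4).\tag{1.5}$$
*Assume that*
$$s\ge\frac d2-\frac1{k-1},\qquad s>\max\Big(a-\frac d2,\ \frac d2-\frac{d/2+1-a}k\Big);\tag{1.6}$$
*the value $s=1$ is always allowed. Define $r$ by $\frac dr=\max(\frac d{2k},\frac d2-s)$. Fix $s_0\le s$ with $\max(0,a-\frac d2)<s_0<1-a$.*

*There is a metric space $\mathcal M$ of pairs $(f,W)$, defined by explicit multilinear expressions of bounded degree, with the following properties.*

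1. *For each $f\in\mathcal H^s$, almost surely $(f,W)\in\mathcal M$ and $(f,P_{\le A}W)\to(f,W)$ in $\mathcal M$.*
2. *For every $(f,W)\in\mathcal M$ there are $T>0$ and a solution $u\in\mathcal C_T^{s_0}\cap C_TL^r$. It is unique among controlled functions (Section 4.2) in $C_TL^r$, and it is locally Lipschitz in $(f,W)$.*
3. *This solution is adapted and solves the Itô equation up to a positive stopping time.*
4. *If $s>a$, statement 2 holds for all $f\in\mathcal H^s$ as soon as $(0,W)\in\mathcal M$. The null set is then independent of $f$.*

The case $d=1$, $a=\frac12$, $s_0=s$ addresses the problem in [CLO, Remark 1.10].

**Corollary 4.** *Let $\xi$ be space-time white noise on $\mathbb T$. For every $k\ge2$, the equation $\partial_t^2u+(1-\partial_x^2)u\pm u^k=u\xi$ is pathwise locally well-posed in $\mathcal H^s(\mathbb T)$ for $\frac12-\frac1k<s<\frac12$.*

Theorem 3 also covers $\langle\partial_x\rangle^\lambda\xi$ for all $\lambda<\frac14$. For $d=2$ and all $k$, and for the cubic equation on $\mathbb T^3$, it lowers the threshold for power-law spectra from $\sigma>-\frac12$ to $\sigma>-1$. Section 6 shows that the upper bound in (1.5) is exactly where the Itô iterates stop being square integrable.

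Theorem 3 makes no claim about $(d-2)k>d$, the endpoint $s=\frac12-\frac1k$, or mollification in time.

### Sources of the method

We use a variant of the spaces of Bourgain [B] and Klainerman–Machedon [KM], with the standard superposition of modulated free waves. Treating the noise as a random operator follows [DNY, CLO]. For the use of the noncommutative Khintchine inequality in this context see [K]. The ansatz in Section 4 is paracontrolled in the spirit of [GIP, GKO]. Its algebra is the classical Wiener–Hopf (triangular) factorization, applied to the dyadic frequency scale.

## 2. Function spaces and frequency blocks

We work with complex spaces; the solution operators preserve real-valued functions. For $u$ on $\mathbb R\times\mathbb T^d$ put
$$\tilde u(\tau,n)=\int_{\mathbb R}e^{-(1+i\tau)t}u_n(t)\,dt,\qquad p(\tau,n)=(1+i\tau)^2+\langle n\rangle^2.$$
Then $|p|=\langle\tau-\langle n\rangle\rangle\langle\tau+\langle n\rangle\rangle$. Define
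$$\|u\|_{Z^s}^2=\sum_n\langle n\rangle^{2s-1}\int|p|\,|\tilde u|^2d\tau,\qquad\|u\|_{E^s}=\|u\|_{Z^s}+\|u\|_{\mathcal C^s_1}.$$
Let $Z^s_T$ consist of the restrictions to $[0,T]$ of elements of $Z^s$. If $u\in Z^s$, each $e^{-t}u_n$ lies in $H^1(\mathbb R)$.

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$ and put $w_f=\chi\,Sf$. Since $\tilde w_f$ decays rapidly away from $\tau=\pm\langle n\rangle$, we have $\|w_f\|_{E^s}\lesssim\|f\|_{\mathcal H^s}$.

For $\theta=(\iota,\eta)\in\{\pm1\}\times\mathbb R$ let $\mathsf e_\theta(t)=e^{t(1+i\eta+i\iota\omega)}$. Let $\nu_N$ be the measure that equals
$$\delta_0+\frac{N\,d\eta}{\langle\eta\rangle(N+|\eta|)}$$
on each of the two lines. Its mass is $O(\log 2N)$.

If $n$ is in shell $N$, $\iota\tau>0$ and $\tau=\iota\langle n\rangle+\eta$, then $|p|\sim\langle\eta\rangle(N+|\eta|)$. Fourier inversion therefore gives
$$P_Nu(t)=\int\mathsf e_\theta(t)\psi(\theta)\,d\nu_N(\theta),\qquad\|\psi\|_{L^2(\nu_N;L^2)}\sim\|P_Nu\|_{Z^0}.\tag{2.1}$$
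Here $\psi_n(\theta)=(2\pi N)^{-1}\langle\eta\rangle(N+|\eta|)\mathbf 1_{\iota\tau>0}\,\tilde u(\tau,n)$ for $\eta\ne0$, and $\psi=0$ for $\eta=0$.

Forcing terms are extended by zero outside $[0,1]$. Then $\widetilde{GF}=\tilde F/p$, and the same change of variables gives
$$\|P_NGF\|_{Z^0}^2\lesssim N^{-2}\int\Big\|\int_0^1\mathsf e_\theta(-t)P_NF(t)\,dt\Big\|_{L^2}^2d\nu_N(\theta).\tag{2.2}$$
This applies equally to (1.2), with $P_Mu\,dW$ in place of $F\,dt$.

Call an operator $\mathcal T$ *causal* if $\mathcal Tu$ always vanishes on $(-\infty,0]$, and vanishes on $[0,t]$ whenever $u$ does.

Each $K_{NM}$ is causal. Integration by parts and the Arzelà–Ascoli theorem show that, coefficient by coefficient, it is compact from $H^1(0,1)$ to $C^1[0,1]$. Its output is $C^1$ on $\mathbb R$ and is a free wave for $t\ge1$. Hence $K_{NM}:Z^0\to E^0$ is compact. Its norm is at most $C_{N,M}\max\|W_\ell\|_\infty$, with the maximum over $\langle\ell\rangle\le4\max(N,M)$.

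The next lemma is a special case of a theorem of Ringrose [R].

**Lemma 5.** *A compact causal operator $\mathcal T$ on $Z^s$, or on a finite product of such spaces, has spectral radius zero. Thus $(1-\mathcal T)^{-1}=\sum_i\mathcal T^i$, and this inverse preserves vanishing on $[0,t]$.*

*Proof.* Let $\Pi_t$ be the orthogonal projection onto the functions that vanish on $(-\infty,t]$, with $\Pi_{-\infty}=1$ and $\Pi_\infty=0$. The ranges are nested and $\mathcal T$-invariant.

The family $\Pi_t$ is strongly continuous on $[-\infty,\infty]$. Indeed, the Fourier coefficients of elements of $Z^s$ are continuous, time translations are strongly continuous, and compactly supported functions are dense.

Since $\mathcal T$ is compact, $t\mapsto\Pi_t\mathcal T$ is norm continuous. Given $\delta>0$, choose a finite partition with $\|(\Pi_{t_i}-\Pi_{t_{i+1}})\mathcal T\|<\delta$. Then $\mathcal T$ is block triangular with diagonal blocks of norm less than $\delta$. So its spectral radius is at most $\delta$. ∎

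A *path* of length $j\ge1$ is a sequence $\mathbf N=(N_0,\dots,N_j)$ of dyadic integers. Put $K_{\mathbf N}=K_{N_0N_1}\cdots K_{N_{j-1}N_j}$. Define finite matrices $Q^{\theta\theta'}_{\mathbf N}(t):P_{N_j}L^2\to P_{N_0}L^2$ by
$$Q_{\mathbf N}^{\theta\theta'}(t)\psi=\int_0^t\mathsf e_\theta(-t')P_{N_0}[v(t')\,dW(t')],\qquad v=K_{N_1N_2}\cdots K_{N_{j-1}N_j}[\mathsf e_{\theta'}\psi].$$
For $j=1$ this means $v=\mathsf e_{\theta'}\psi$. Set
$$\Gamma_{\mathbf N}^2=\iint\sup_{0\le t\le1}\|Q^{\theta\theta'}_{\mathbf N}(t)\|^2\,d\nu_{N_0}(\theta)\,d\nu_{N_j}(\theta').$$

**Lemma 6.** *If $\psi$ represents $P_{N_j}u$ as in (2.1), then*
$$\|K_{\mathbf N}u\|_{E^0}\lesssim N_0^{-1}\int\Big(\int\sup_t\|Q_{\mathbf N}^{\theta\theta'}(t)\psi(\theta')\|_{L^2}^2\,d\nu_{N_0}(\theta)\Big)^{1/2}d\nu_{N_j}(\theta').\tag{2.3}$$
*In particular, $\|K_{\mathbf N}\|_{Z^0\to E^0}\lesssim N_0^{-1}\Gamma_{\mathbf N}$.*

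*Proof.* Consider first a single wave $\mathsf e_{\theta'}\psi$. The $Z^0$ norm of its image is bounded by (2.2). For $0\le t\le1$,
$$K_{\mathbf N}[\mathsf e_{\theta'}\psi](t)=\sum_{\iota=\pm1}\frac{\iota e^{i\iota t\omega}}{2i\omega}\int_0^te^{t'}dQ_{\mathbf N}^{(\iota,0)\theta'}(t')\psi.\tag{2.4}$$
The time derivative is the same sum with prefactor $\frac12e^{i\iota t\omega}$. Integration by parts bounds the $\mathcal C^0_1$ norm by the contribution of the atoms of $\nu_{N_0}$.

Minkowski's inequality now gives (2.3) for compactly supported $\psi(\cdot)$, and the general case follows by truncation. The last assertion follows from Cauchy–Schwarz. ∎

## 3. Proof of Theorem 1

### 3.1 The stochastic estimate

We use the following consequence of the noncommutative Khintchine inequality [LP]. If $\Xi$ is a centered Gaussian matrix with at most $n$ rows and columns, and $2\le q<\infty$, then
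$$(\mathbb E\|\Xi\|^q)^{1/q}\le C_q\,n^{1/q}\max\big(\|\mathbb E\,\Xi^*\Xi\|,\|\mathbb E\,\Xi\Xi^*\|\big)^{1/2}.\tag{3.1}$$
We also use the spectral formula for fractional Brownian motion [PT]. For compactly supported, piecewise $C^1$ functions $g$,
$$\mathbb E\Big|\int g\,dB_\ell\Big|^2=c_\beta\int|\hat g(\xi)|^2|\xi|^{1-2\beta}d\xi.\tag{3.2}$$

**Lemma 7.** *Let $L=\max(N,M)$ and $\delta>0$. Under the hypotheses of Theorem 1,*
$$(\mathbb E\,\Gamma_{(N,M)}^2)^{1/2}\lesssim_\delta\begin{cases}(NM)^{1/2}L^{-\sigma-\beta+\delta}&\text{if }L\ge8\min(N,M),\\ L^{\max(\beta,1/2)+\delta}&\text{otherwise.}\end{cases}$$

*Proof.* The entries of $Q=Q^{\theta\theta'}_{(N,M)}$ are
$$Q_{nm}(t)=\int_0^te^{it'\Omega_{nm}}dW_{n-m}(t'),\qquad\Omega_{nm}=\eta'-\eta+\iota'\langle m\rangle-\iota\langle n\rangle.\tag{3.3}$$
Fix $0<\alpha<\min(\beta,\frac12)$. By (3.2), for $0\le t_1<t_2\le1$,
$$\mathbb E\Big|\int_{t_1}^{t_2}e^{it\Omega}dB_\ell\Big|^2\lesssim|t_2-t_1|^{2\alpha}\int\frac{|\xi|^{1-2\beta}\,d\xi}{\langle\xi-\Omega\rangle^{2-2\alpha}}\lesssim|t_2-t_1|^{2\alpha}\langle\Omega\rangle^{1-2\beta}.$$
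For the last step, split the integral at $|\xi|=\langle\Omega\rangle/2$ and $|\xi|=2\langle\Omega\rangle$.

Let $\Xi=Q(t_2)-Q(t_1)$. Since $\mathbb E[\overline{B_\ell(t)}B_{\ell'}(t')]=0$ for $\ell\ne\ell'$, both $\mathbb E\,\Xi^*\Xi$ and $\mathbb E\,\Xi\Xi^*$ are diagonal. Their entries are $\lesssim|t_2-t_1|^{2\alpha}\Sigma$, where
$$\Sigma=\sum_\ell|\phi_\ell|^2\max_{n-m=\ell}\langle\Omega_{nm}\rangle^{1-2\beta}.$$
Here $n$ and $m$ range over their shells, and an empty maximum is zero. By (3.1) with large $q$ and Kolmogorov's continuity criterion,
$$\mathbb E\sup_t\|Q(t)\|^2\lesssim L^\delta\,\Sigma.$$

It remains to integrate $\Sigma$. We claim that for $|\lambda|\sim L$,
$$\iint\langle\eta'-\eta+\lambda\rangle^{1-2\beta}d\nu_N\,d\nu_M\lesssim L^{1-2\beta}\log^2(2L).\tag{3.4}$$
For $\beta\le\frac12$ this follows from
$$\int(L+|\eta|)^{1-2\beta}d\nu_N\lesssim L^{1-2\beta}\log(2L)\qquad(N\le L),\tag{3.5}$$
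where the integral converges because $\beta>0$.

For $\beta>\frac12$, the region $|\eta|,|\eta'|\le|\lambda|/4$ satisfies the bound directly. On $|\eta|>|\lambda|/4$ we have $d\nu_N\le L\eta^{-2}d\eta$. Splitting at $|\eta-c|=L$ shows that
$$\sup_c\int_{|\eta|>|\lambda|/4}\langle\eta-c\rangle^{1-2\beta}L\eta^{-2}d\eta\lesssim L^{1-2\beta}.$$
The region $|\eta'|>|\lambda|/4$ is symmetric. This proves (3.4).

Suppose $L\ge8\min(N,M)$. Then $\langle\ell\rangle\sim L$ and $\Omega_{nm}=\eta'-\eta\pm\langle\ell\rangle+O(\min(N,M))$. Since $|1-2\beta|<1$, Peetre's inequality gives
$$\langle\Omega_{nm}\rangle^{1-2\beta}\lesssim\min(N,M)\,\langle\eta'-\eta\pm\langle\ell\rangle\rangle^{1-2\beta}.$$
By (3.4), $\iint\Sigma\lesssim NM\,L^{-2\sigma-2\beta}\log^2(2L)$.

In the other case, $\sigma>-\beta$ gives $\sum_{|\ell|\lesssim L}|\phi_\ell|^2\lesssim L^{2\beta}$. Use $\langle\Omega\rangle^{1-2\beta}\le1$ if $\beta\ge\frac12$, and (3.5) if $\beta<\frac12$. This gives $\iint\Sigma\lesssim L^{\max(2\beta,1)}\log^2(2L)$. ∎

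Let $\mathcal W$ be the space of drivers with finite norm
$$\|W\|_{\mathcal W}=\sum_{N,M}\|K_{NM}\|_{Z^{s-\varepsilon}\to E^{s+\varepsilon}}.$$
By Lemma 6,
$$\|W\|_{\mathcal W}\lesssim\sum_{N,M}N^{s+\varepsilon-1}M^{-s+\varepsilon}\,\Gamma_{(N,M)}.\tag{3.6}$$
By Lemma 7, each term on the right has expectation
$$\lesssim L^{2\varepsilon+\delta}\big(L^{|s-1/2|-\sigma-\beta}+L^{\max(\beta,1/2)-1}\big).$$
By (1.4) this is summable for small $\varepsilon$ and $\delta$. So the right side of (3.6) is almost surely finite.

Let $\varrho_i\in C_c^\infty((0,1)\times\mathbb T^d)$ be probability densities converging weakly to $\delta_{(0,0)}$. The mollifications in Theorem 1 are the smooth drivers
$$W^i(t,x)=\iint W((t-h)_+,x-y)\varrho_i(h,y)\,dh\,dy.$$
By (3.3), a delay by $h$ and a translation by $y$ replace $Q(t)$ by $Q((t-h)_+)$, multiplied on both sides by diagonal unitaries. Since $\Gamma_{(N,M)}$ is a seminorm in $W$, we get $\Gamma_{(N,M)}[W^i]\le\Gamma_{(N,M)}[W]$.

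Also $W^i_\ell\to W_\ell$ uniformly, so each block $K_{NM}$ converges. Dominated convergence gives $W^i\to W$ in $\mathcal W$. This proves statement 1.

### 3.2 The fixed point

We use the standard deterministic estimates, collected in [CLO, Section 5 and the proof of Proposition A.1]. For admissible $s$ there are spaces $X_I$ and $Y_I$, each of the form $L^q(I;W^{\mu,\rho})$ with $q<\infty$, such that
$$\|Sf\|_{X_{[0,1]}}\lesssim\|f\|_{\mathcal H^s},\qquad\|GF\|_{X_{[0,1]}\cap\mathcal C^s_1}\lesssim\|F\|_{Y_{[0,1]}},\tag{3.7}$$
and, for intervals $I\subset[0,1]$,
$$\|u^k-v^k\|_{Y_I}\lesssim(\|u\|_{X_I}+\|v\|_{X_I})^{k-1}\|u-v\|_{X_I}.\tag{3.8}$$
For $d\ge2$ these are Strichartz spaces. For $d=1$ take $X_I=L^k_IH^s$ and $Y_I=L^1_IH^{s-1}$.

The first bound in (3.7) gives $\|\mathsf e_\theta\psi\|_{X_{[0,1]}}\lesssim\|\psi\|_{H^s}$, uniformly in $\theta$. The second, applied to $e^{-t(1+i\eta)}F$ and evaluated at time $1$, gives
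$$\Big\|\int_0^1\mathsf e_\theta(-t)F\,dt\Big\|_{H^{s-1}}\lesssim\|F\|_{Y_{[0,1]}}.$$
By (2.1), (2.2) and the logarithmic mass of $\nu_N$, it follows that
$$Z^{s+\varepsilon}\subset X_{[0,1]},\qquad G:Y_{[0,1]}\to Z^{s-\varepsilon}.$$

Let $W\in\mathcal W$. Then $K=\sum K_{NM}$ maps $Z^{s-\varepsilon}$ to $E^{s+\varepsilon}$ and equals $\Psi$ on that space. It is compact and causal on $Z^{s-\varepsilon}$. By Lemma 5, $\mathcal L=(1-K)^{-1}$ exists, and it is locally Lipschitz in $W$. Since $\mathcal L=1+K\mathcal L$,
$$\|\mathcal L(w_f+GF)\|_{X_{[0,1]}\cap\mathcal C^s_1}\le C_W\big(\|f\|_{\mathcal H^s}+\|F\|_{Y_{[0,1]}}\big).\tag{3.9}$$
Because $\mathcal L$ preserves vanishing on $[0,T]$, a function $u\in X_{[0,T]}$ is a solution in $Z^{s-\varepsilon}_T$ if and only if
$$u=\mathcal Lw_f\mp\mathcal LG(\mathbf 1_{[0,T]}u^k)\quad\text{on }[0,T].$$

Since $q<\infty$, we have $\|\mathcal Lw_f\|_{X_{[0,T]}}\to0$ as $T\to0$. For small $T$, by (3.8) and (3.9), the right side is therefore a contraction on a small ball of $X_{[0,T]}$. This holds uniformly on a neighbourhood of $(f,W)$, which gives existence and Lipschitz dependence.

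If two solutions agree on $[0,t_0]$, the same estimates give $\|u-v\|_{X_I}\le\frac12\|u-v\|_{X_I}$ on a short interval $I=[t_0,t_1]$. This proves uniqueness. ∎

## 4. Theorem 3: the deterministic part

### 4.1 The space $\mathcal M$

Put
$$\gamma=1-a,\qquad J=\lceil1/\gamma\rceil,\qquad s_r=\tfrac d2-\tfrac dr,\qquad b=1-d(\tfrac kr-\tfrac12).$$
The hypotheses give $\frac d{2k}\le\frac dr\le\frac1{k-1}$ and $\frac{dk}r<\frac d2+\gamma$. Hence
$$k<r\le2k,\qquad a<b\le1,\qquad 0<s_r\le\min(s,b).$$
By Sobolev embedding, $H^{s_r}\subset L^r$ and $L^{r/k}\subset H^{b-1}$.

Fix $\varepsilon>0$ with
$$2\varepsilon<\min(\gamma-s_0,\ s_0-a+\tfrac d2,\ b-a),\tag{4.1}$$
and also $2\varepsilon<s-a$ if $s>a$. Write $Z^+=Z^{a+2\varepsilon}$.

For a path $\mathbf N$ of length $j$, let $\overline N=\max_iN_i$, $\underline N=\min_iN_i$ and $L=\max(N_0,N_j)$. We call the path

- an *arch* if $N_i\ge L$ for all $0<i<j$;
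- *right-minimal* if $N_j=\underline N$;
- *left-minimal* if $N_0=\underline N$.

Let $\mathcal M$ consist of the pairs $(f,W)$, with $f\in\mathcal H^s$ and $W$ a driver, for which there is a constant $C$ such that all paths of length $j\le3J^2$ satisfy
$$\|K_{\mathbf N}\|_{Z^0\to E^0}\le C\,\overline N^{-\varepsilon}N_0^{-1}L^{1-j\gamma+2\varepsilon}\quad\text{if }\mathbf N\text{ is an arch},\tag{M1}$$
$$\|K_{\mathbf N}\|_{Z^0\to C_1L^r}\le C\,\overline N^{-\varepsilon}N_j^{s_r-j\gamma+2\varepsilon}\quad\text{if }\mathbf N\text{ is right-minimal},\tag{M2}$$
$$\|K_{\mathbf N}w_f\|_{E^0}\le C\,\overline N^{-\varepsilon}N_0^{-s-j\gamma+2\varepsilon}\quad\text{if }\mathbf N\text{ is left-minimal}.\tag{M3}$$
The distance between two pairs is $\|f-f'\|_{\mathcal H^s}$ plus the best constant in (M1)–(M3) for the differences of the corresponding objects. Note that $\sum\overline N^{-\varepsilon}$, taken over paths of bounded length, converges.

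### 4.2 Factorization

We first work with formal sums of paths, multiplied by concatenation. For such a sum $\mathcal A$, let $\mathcal A^\uparrow$ be the part with $N_0>N_j$ and $\mathcal A^\downarrow$ the part with $N_0\le N_j$. Define
$$\mathcal A_1=K=\sum_{N,M}K_{NM},\qquad\mathcal A_j=\sum_{i=1}^{j-1}\mathcal A_i^\downarrow\mathcal A_{j-i}^\uparrow.$$
A $\downarrow$-arch followed by an $\uparrow$-arch is an arch. So $\mathcal A_j$ is a sum of arches of length $j$, with bounded multiplicities. Put
$$D=\sum_{j\le J}\mathcal A_j^\downarrow,\qquad U=\sum_{j\le J}\mathcal A_j^\uparrow,\qquad R=\sum_{i,j\le J,\ i+j>J}\mathcal A_i^\downarrow\mathcal A_j^\uparrow.$$
Then $DU=\sum_{j=2}^J\mathcal A_j+R=D+U-K+R$. That is,
$$1-K=(1-D)(1-U)-R.\tag{4.2}$$
Although $K$ need not be bounded on any $Z^s$, each factor on the right is bounded on a suitable space.

Indeed, let $(f,W)\in\mathcal M$. By (M1), (4.1) and $(J+1)\gamma>1+2\varepsilon$, the following sums converge absolutely in operator norm:
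$$U:Z^0\to E^{s_0},\qquad D:Z^+\to E^1,\qquad R:Z^0\to E^1.\tag{4.3}$$
These operators are therefore compact and causal.

Powers of $U$ are sums of right-minimal paths. Since $s_r\le\min(s,1)$, (M2) gives
$$U^i:Z^s+Z^+\to C_1L^r\quad(1\le i\le J),\qquad U^{J+1}:Z^0\to C_1L^r.\tag{4.4}$$
Powers of $D$ are sums of left-minimal paths. By (M3), for $1\le i\le J+1$ the path sum $D^iw_f$ converges absolutely in $E^{s+i\gamma-2\varepsilon}$. Thus
$$h:=\sum_{i=0}^JD^iw_f\in E^s,\qquad h':=D^{J+1}w_f\in E^1.\tag{4.5}$$
All the objects in (4.3)–(4.5) are Lipschitz functions on $\mathcal M$.

Call $u\in Z^0$ *controlled* if
$$y:=u-Uu-h\in Z^+.$$
A controlled function on $[0,T]$ is the restriction of such a $u$.

**Lemma 8.** *If $u$ is controlled, the limits defining $\Psi(u)$ in (1.3) exist, and*
$$u-\Psi(u)=w_f-h'+(1-D)y-Ru.$$

*Proof.* Fix $N$ and let $A\ge N$. Multiply (4.2) by $P_N$ on the left and by $P_{\le A}$ on the right. Apart from the identity, all terms are sums of arches with $L\le A$. They converge absolutely by (M1).

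Since $U$ raises frequency, $P_{\le A}(1-U)P_{\le A}u=P_{\le A}(h+y)$. Therefore
$$P_N(1-K)P_{\le A}u=P_N(1-D)P_{\le A}(h+y)-P_NRP_{\le A}u+\mathcal T_Au,$$
where $\mathcal T_A=P_NDP_{>A}UP_{\le A}$. By (4.3) and the absolute convergence in (4.5), the first two terms on the right converge in $E^0$ to $P_N[w_f-h'+(1-D)y-Ru]$. It remains to show that $\mathcal T_Au\to0$.

Put $V=P_{>N}U$ and $y'=P_{\le N}u+P_{>N}y\in Z^+$. Then $u=Vu+P_{>N}h+y'$, and iterating gives
$$\mathcal T_Au=\sum_{i=0}^{J-1}\mathcal T_AV^iy'+\sum_{i=0}^{J-1}\mathcal T_AV^iP_{>N}h+\mathcal T_AV^Ju.$$

The operator $\mathcal T_A$ is a sum of arches with $N_0=N$ and $\overline N>A$. Multiplying by $V$ on the right keeps only those arches that end at some $M>N$. It then appends an arch from $M$ to some $M'<M$. All interior frequencies of the result are at least $M$, so it is again an arch. Hence $\mathcal T_AV^i$ is a sum of arches of length at least $i+2$, with $N_0=N$ and $\overline N>A$.

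We bound the three groups of terms as follows.

- By (M1), each arch in $\mathcal T_AV^i$ has norm $\lesssim_N\overline N^{-\varepsilon}$ from $Z^+$ to $E^0$.
- Each $\mathcal T_AV^iP_{>N}h$ is a sum of terms $K_{\mathbf N}w_f$ with $\mathbf N$ left-minimal. By (M3) these have norm $\lesssim\overline N^{-\varepsilon}$.
- Each arch in $\mathcal T_AV^J$ has length greater than $J$. By (M1) it has norm $\lesssim\overline N^{-\varepsilon}$ from $Z^0$ to $E^0$.

All these paths have length at most $3J^2$. So $\|\mathcal T_Au\|_{E^0}\lesssim_{N,u}\sum_{\overline N>A}\overline N^{-\varepsilon}\to0$. ∎

### 4.3 Solving the equation

Let $g\in Z^+$. By Lemma 8, $u$ is a controlled solution of the linear equation $u=w_f+g+\Psi(u)$ if and only if $(u,y)\in Z^0\times Z^+$ satisfies
$$u=Uu+h+y,\qquad y=Dy+Ru+g+h'.\tag{4.6}$$
Equivalently,
$$(1-\mathbb K)\binom uy=\binom{h+h'+g}{h'+g},\qquad\mathbb K=\begin{pmatrix}U+R&D\\R&D\end{pmatrix}.$$
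By (4.3), $\mathbb K$ is compact and causal on $Z^0\times Z^+$. Lemma 5 gives a unique solution. We write it as $u=z+\mathcal Lg$, where $z$ is the solution for $g=0$ and $\mathcal L$ is linear. By the same lemma, a controlled function that solves the linear equation only on $[0,T]$ equals $z+\mathcal Lg$ there.

Let $\mathcal Y_T=\mathcal C_T^{s_0}\cap C_TL^r$. From (4.6) and (4.3) we get $y-g\in E^1$ and $u-g\in E^{s_0}$. Iterating the first equation in (4.6) gives
$$u-g=h+(y-g)+\sum_{i=1}^JU^i(h+y)+U^{J+1}u.$$
This lies in $C_1L^r$, by (4.4) and Sobolev embedding. Hence $z\in\mathcal Y_1$, and $\mathcal L-1:Z^+\to\mathcal Y_1$ is bounded. Both are locally Lipschitz on $\mathcal M$.

By (2.2), the inequality $b>a+2\varepsilon$ and the energy estimate, $G$ maps $L^1H^{b-1}$ into $Z^+\cap\mathcal C^b_1$. Moreover $\mathcal C^b_1\subset\mathcal Y_1$. By causality,
$$\|\mathcal LGF\|_{\mathcal Y_t}\le C\int_0^t\|F(t')\|_{H^{b-1}}dt'\qquad(0\le t\le1).\tag{4.7}$$

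Let $\pi_\rho$ be the radial retraction of $L^r$ onto its ball of radius $\rho>\|f_0\|_{L^r}$. The map $v\mapsto(\pi_\rho v)^k$ is bounded and Lipschitz from $L^r$ to $L^{r/k}\subset H^{b-1}$. By (4.7), Picard iteration for
$$u=z\mp\mathcal LG\big((\pi_\rho u)^k\big)\tag{4.8}$$
converges in $\mathcal Y_1$. By Gronwall's inequality, the solution is unique on each interval $[0,T]$ and is locally Lipschitz on $\mathcal M$.

Until $\|u(t)\|_{L^r}$ reaches $\rho$, this function is a controlled solution of (1.3). Conversely, every controlled solution in $C_TL^r$ solves (4.8) on $[0,T]$ for large $\rho$. This proves statement 2.

If $s>a$, then $w_f\in Z^+\cap\mathcal Y_1$. Apply the construction to $(0,W)$, for which $h=h'=0$, and include $w_f$ in $g$. This replaces $z$ by $\mathcal Lw_f$ in (4.8) and proves statement 4.

## 5. Theorem 3: the stochastic part

### 5.1 Counting

Define
$$\kappa(N,M)=N^{d/2-1}\max(N,M)^{a-d/2},\qquad\kappa(\mathbf N)=\prod_{i=1}^j\kappa(N_{i-1},N_i).$$
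Then
$$\Big(\frac NM\Big)^{s_0}\kappa(N,M)=\begin{cases}M^{-\gamma}(M/N)^{\gamma-s_0},&N\ge M,\\N^{-\gamma}(N/M)^{s_0-a+d/2},&N\le M.\end{cases}$$
If $N,M\ge\underline N$, then by (4.1) this is at most $\underline N^{-\gamma}(\underline N/\max(N,M))^{2\varepsilon}$. Multiplying along a path gives
$$\kappa(\mathbf N)\le(N_j/N_0)^{s_0}\,\underline N^{-j\gamma+2\varepsilon}\,\overline N^{-2\varepsilon}.\tag{5.1}$$

Fix a path $\mathbf N$. For $m$ in shell $N_j$, let $\Lambda_m$ be the set of $\vec\ell=(\ell_1,\dots,\ell_j)$ such that $m+\ell_{i+1}+\dots+\ell_j$ lies in shell $N_i$ for $0\le i<j$. Put
$$\Lambda=\bigcup_m\Lambda_m,\qquad c(\vec\ell)=\prod_{i=1}^j|\phi_{\ell_i}|\prod_{i=1}^{j-1}N_i^{-1},\qquad\mathbf N'=(L,N_1,\dots,N_{j-1},L).$$

**Lemma 9.**

*(a) For every path and every $m$, $\sum_{\Lambda_m}c^2\lesssim N_0^2\kappa(\mathbf N)^2$.*

*(b) For right-minimal paths, $\sum_\Lambda c^2\lesssim N_0^2\kappa(\mathbf N)^2$.*

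*(c) For arches, $\sum_\Lambda c^2\lesssim L^2\kappa(\mathbf N')^2$.*

*Proof.* Let $\mathbf M=\mathbf N$ in (a) and (b), and $\mathbf M=\mathbf N'$ in (c). In each case the summation variables satisfy three constraints.

- $|\ell_i|\lesssim\max(M_{i-1},M_i)$.
- $\ell_i+\dots+\ell_j$ lies in a fixed ball of radius $O(M_{i-1})$. In (a) its centre is $-m$. In (b) and (c) its centre is $0$, because $|m|\lesssim M_{i-1}$.
- If $M_i\ge8M_{i-1}$, then $M_i=N_i$ and $|\ell_i|\sim M_i$.

Given $\ell_{i+1},\dots,\ell_j$, the sum of $|\phi_{\ell_i}|^2$ under these constraints is
$$\lesssim M_{i-1}^d\max(M_{i-1},M_i)^{2a-d}=M_{i-1}^2\,\kappa(M_{i-1},M_i)^2.$$
If $M_i\ge8M_{i-1}$, this follows from the last two constraints. Otherwise it follows from the first, since $\sum_{|\ell|\lesssim M}\langle\ell\rangle^{2a-d}\lesssim M^{2a}$. Now sum over $\ell_1,\dots,\ell_j$ in this order. ∎

### 5.2 Moment bounds

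For adapted $C^1$ integrands, the Riemann–Stieltjes integrals (1.2) are Itô integrals, by integration by parts. Their outputs are again adapted and $C^1$. Hence
$$Q^{\theta\theta'}_{\mathbf N}(t)=\sum_{\vec\ell\in\Lambda}\int_{t>t_1>\dots>t_j>0}H_{\vec\ell}(t_1,\dots,t_j)\,dB_{\ell_j}(t_j)\cdots dB_{\ell_1}(t_1).$$
The deterministic matrix $H_{\vec\ell}$ maps $e_m$ to a multiple of $e_{m+\ell_1+\dots+\ell_j}$. Uniformly in $\theta$, $\theta'$ and the times,
$$\|H_{\vec\ell}\,e_m\|_{L^2}\lesssim c(\vec\ell)\,\mathbf 1_{\Lambda_m}(\vec\ell).\tag{5.2}$$
In particular $\|H_{\vec\ell}\|\lesssim c(\vec\ell)$.

Let $\mathcal B$ be a subspace of a Hilbert space, of a Schatten class $S_q$, or of $L^q(\ell^2)$, with $2\le q<\infty$. These spaces are 2-uniformly smooth, with a constant depending only on $q$; see [BCL] for $S_q$. The maximal inequality for Itô integrals in such spaces [O] gives, for adapted integrands,
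$$\mathbb E\sup_{t\le1}\Big\|\sum_\ell\int_0^tF_\ell\,dB_\ell\Big\|_{\mathcal B}^2\le C_q\sum_\ell\mathbb E\int_0^1\|F_\ell\|_{\mathcal B}^2\,dt.$$
Applying this $j$ times gives
$$\mathbb E\sup_t\|Q^{\theta\theta'}_{\mathbf N}(t)\|_{\mathcal B}^2\lesssim\sum_{\vec\ell}\ \sup_{t_1,\dots,t_j}\|H_{\vec\ell}\|_{\mathcal B}^2.\tag{5.3}$$
Below, $q$ is so large that all factors $\overline N^{O(1/q)}$ and all logarithms are absorbed in $\overline N^{\varepsilon/2}$.

**Arches.** Take $\mathcal B=S_q$. For our matrices, $\|H\|\le\|H\|_{S_q}\lesssim\overline N^{d/q}\|H\|$. Lemma 6, (5.3), Lemma 9(c), and (5.1) applied to $\mathbf N'$ give
$$\mathbb E\|K_{\mathbf N}\|_{Z^0\to E^0}\lesssim\overline N^{\varepsilon/2}N_0^{-1}L\,\kappa(\mathbf N')\le\overline N^{-3\varepsilon/2}N_0^{-1}L^{1-j\gamma+2\varepsilon}.\tag{5.4}$$

**Left-minimal paths.** For deterministic $\psi\in P_{N_j}L^2$ we have $\|H_{\vec\ell}\psi\|^2=\sum_m|\psi_m|^2\|H_{\vec\ell}e_m\|^2$. The $L^2$-valued version of (5.3), with (5.2) and Lemma 9(a), gives
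$$\mathbb E\sup_t\|Q^{\theta\theta'}_{\mathbf N}(t)\psi\|^2\lesssim N_0^2\kappa(\mathbf N)^2\|\psi\|^2.$$
Insert this in (2.3), and use $\|P_{N_j}w_f\|_{Z^0}\lesssim N_j^{-s}\|f\|_{\mathcal H^s}$. Since $s_0\le s$ and $N_j\ge N_0=\underline N$, (5.1) yields
$$\mathbb E\|K_{\mathbf N}w_f\|_{E^0}\lesssim_f\overline N^{\varepsilon/2}N_j^{-s}\kappa(\mathbf N)\le\overline N^{-3\varepsilon/2}N_0^{-s-j\gamma+2\varepsilon}.\tag{5.5}$$

**Right-minimal paths.** The argument for arches, with Lemma 9(b), gives
$$\mathbb E\|K_{\mathbf N}\|_{Z^0\to C_1L^2}\lesssim\overline N^{\varepsilon/2}\kappa(\mathbf N).\tag{5.6}$$
For an $L^\infty$ bound, fix $\iota$. To a matrix $H:P_{N_j}L^2\to P_{N_0}L^2$ associate the $\ell^2$-valued function
$$F_H(t,x)=\big((e^{i\iota t\omega}\omega^{-1}He_m)(x)\big)_m,$$
and take the norm
$$\|H\|_{\mathcal B}=\|(F_H,N_0^{-1}\nabla_{t,x}F_H)\|_{L^q([0,1]\times\mathbb T^d;\ell^2)}.$$
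Morrey's inequality on cubes of side about $N_0^{-1}$ gives
$$\sup_{0\le t\le1}\|e^{i\iota t\omega}\omega^{-1}H\|_{L^2\to L^\infty}=\|F_H\|_{L^\infty(\ell^2)}\lesssim N_0^{(d+1)/q}\|H\|_{\mathcal B}.$$
Each $H_{\vec\ell}e_m$ is a single exponential, so $\|H_{\vec\ell}\|_{\mathcal B}^2\lesssim N_0^{-2}\sum_m\|H_{\vec\ell}e_m\|^2$. By (5.2) and Lemma 9(a), the right side of (5.3) is then $\lesssim N_j^d\kappa(\mathbf N)^2$.

Integrate by parts in (2.4) and superpose using (2.1). This gives
$$\mathbb E\|K_{\mathbf N}\|_{Z^0\to C_1L^\infty}\lesssim\overline N^{\varepsilon/2}N_j^{d/2}\kappa(\mathbf N).$$
Interpolating with (5.6), and using (5.1) with $N_j=\underline N\le N_0$, we obtain
$$\mathbb E\|K_{\mathbf N}\|_{Z^0\to C_1L^r}\lesssim\overline N^{\varepsilon/2}N_j^{s_r}\kappa(\mathbf N)\le\overline N^{-3\varepsilon/2}N_j^{s_r-j\gamma+2\varepsilon}.\tag{5.7}$$

### 5.3 Conclusion

By (5.4), (5.5) and (5.7), the best constant in (M1)–(M3) has expectation $\lesssim\sum_{\mathbf N}\overline N^{-\varepsilon/2}<\infty$. So $(f,W)\in\mathcal M$ almost surely.

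The same bounds hold uniformly for $P_{\le A}W$, and $K_{\mathbf N}[P_{\le A}W]=K_{\mathbf N}[W]$ when $4\overline N\le A$. Therefore
$$\mathbb E\,\mathrm{dist}\big((f,P_{\le A}W),(f,W)\big)\lesssim\sum_{\overline N>A/4}\overline N^{-\varepsilon/2}\lesssim A^{-\varepsilon/4}.$$
This is summable over dyadic $A$, which proves statement 1.

The solution $u$ of (4.8) is built from $G$ and the blocks $K_{NM}$ by convergent path sums, a Neumann series and Picard iteration. Each step preserves adaptedness. So $u$ is adapted, and the first time at which $\|u(t)\|_{L^r}=\rho$, capped at $1$, is a positive stopping time.

The Fourier coefficients of $u$ are $C^1$, so the finite sums in (1.3) are Itô integrals. Since $s_0>a-\frac d2$,
$$\sum_m|\phi_{n-m}|^2|u_m(t)|^2\lesssim_n\|u(t)\|^2_{H^{s_0}}.$$
Hence these sums converge in probability to the Fourier coefficients of the Itô stochastic convolution. They also converge pathwise to those of $\Psi(u)$, by Lemma 8. This proves statement 3 and completes the proof of Theorem 3. ∎

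## 6. Sharpness

**Proof of Proposition 2.** For $f=(e_m,0)$, the $n$-th coefficient of $\partial_t\Psi(Sf)(t)$ is
$$\phi_{n-m}\int_0^t\cos((t-t')\langle n\rangle)\cos(t'\langle m\rangle)\,dB_{n-m}(t').$$
Take $(n,m)=(\ell,0)$ if $s\ge\frac12$, and $(n,m)=(0,-\ell)$ otherwise. The integrand has the form $\varphi(t')\cos(\langle\ell\rangle t'+c_\ell)$, with a fixed nonzero $\varphi$ supported in $[0,t]$. For large $\ell$, its Fourier transform has $L^2$ mass $\gtrsim1$ on $|\xi-\langle\ell\rangle|\le1$.

Normalizing in $\mathcal H^s$ multiplies this coefficient by $\langle n\rangle^{s-1}\langle m\rangle^{-s}$. By (3.2), the resulting matrix entry is a centered Gaussian with standard deviation
$$\gtrsim|\phi_\ell|\,\langle\ell\rangle^{|s-1/2|-\beta}.$$

If $\sigma<|s-\frac12|-\beta$, take $\phi_\ell=\langle\ell\rangle^{-\sigma-\delta}$ for $\ell=(\pm2^i,0,\dots,0)$ and $\phi_\ell=0$ otherwise, with $\delta>0$ small. The standard deviations tend to infinity along this sequence. So the operator norm is almost surely infinite.

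For white noise on $\mathbb T$, the entries with large $\ell>0$ are independent and have variances $\gtrsim\ell^{-1}$. They lie in a single row or column, whose $\ell^2$ norm is therefore almost surely infinite. ∎

**The range (1.5).** Take $\beta=\frac12$, $|\phi_\ell|=\langle\ell\rangle^{a-d/2}$ and $f=(1,0)$, and fix a positive time. By the Itô isometry:

- The expected squared $L^2$ norm of the first iterate is comparable to $\sum|\phi_\ell|^2\langle\ell\rangle^{-2}$. This is finite exactly when $a<1$, which is Dalang's condition [D].
- The variance of the spatial mean of the second iterate is comparable to $\sum|\phi_\ell|^4\langle\ell\rangle^{-2}$. This is finite exactly when $a<\frac12+\frac d4$. For $d=1$ this is the threshold of [BJQ].

## References

[B] J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, *Geom. Funct. Anal.* 3 (1993).

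[BCL] K. Ball, E. Carlen, E. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, *Invent. Math.* 115 (1994).

[BJQ] R. Balan, M. Jolis, L. Quer-Sardanyons, SPDEs with affine multiplicative fractional noise in space with index $1/4<H<1/2$, *Electron. J. Probab.* 20 (2015).

[C] X. Chen, Time-dependency in hyperbolic Anderson model: Stratonovich regime, arXiv:2510.01412.

[CDST] X. Chen, A. Deya, J. Song, S. Tindel, Hyperbolic Anderson model 2: Strichartz estimates and Stratonovich setting, arXiv:2205.15773.

[CLO] A. Chapouto, J. Li, T. Oh, Fourier restriction norm method adapted to controlled paths: stochastic wave equations, arXiv:2607.07618.

[D] R. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, *Electron. J. Probab.* 4 (1999).

[DNY] Y. Deng, A. Nahmod, H. Yue, Random tensors, propagation of randomness, and nonlinear dispersive equations, *Invent. Math.* 228 (2022).

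[GIP] M. Gubinelli, P. Imkeller, N. Perkowski, Paracontrolled distributions and singular PDEs, *Forum Math. Pi* 3 (2015).

[GKO] M. Gubinelli, H. Koch, T. Oh, Paracontrolled approach to the three-dimensional stochastic nonlinear wave equation with quadratic nonlinearity, *J. Eur. Math. Soc.* 26 (2024).

[K] C. Kaneshiro, A new proof of the abstract random tensor estimate by Deng, Nahmod, and Yue, arXiv:2512.02250.

[KM] S. Klainerman, M. Machedon, Space-time estimates for null forms and the local existence theorem, *Comm. Pure Appl. Math.* 46 (1993).

[LP] F. Lust-Piquard, G. Pisier, Non commutative Khintchine and Paley inequalities, *Ark. Mat.* 29 (1991).

[O] M. Ondreját, Uniqueness for stochastic evolution equations in Banach spaces, *Dissertationes Math.* 426 (2004).

[PT] V. Pipiras, M. Taqqu, Integration questions related to fractional Brownian motion, *Probab. Theory Related Fields* 118 (2000).

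[QT] L. Quer-Sardanyons, S. Tindel, The 1-d stochastic wave equation driven by a fractional Brownian sheet, *Stochastic Process. Appl.* 117 (2007).

[R] J. Ringrose, Super-diagonal forms for compact linear operators, *Proc. London Math. Soc.* 12 (1962).

[S] *Stratonovich Waves Driven by Space-Time Gaussian Noise*, arXiv:2611.23014.

[W] J. Walsh, An introduction to stochastic partial differential equations, *Lecture Notes in Math.* 1180 (1986).
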